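\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Spanning subgraphs without minus-edges:\\ a spectral packing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete graph of order $n$ with a $\pm1$-edge labeling, let $H$ be the graph of its minus-edges, and let $G$ be a spanning subgraph of $K$. We prove that some copy of $G$ in $K$ has no minus-edge, that is, $G$ and $H$ pack, if both maximum degrees are $o(n)$ and the spectral radii satisfy $\lambda(G)\lambda(H)\le(1-\eps)n$. The constant $1$ is best possible. A weighted version extends the Gale--Ryser condition, asymptotically, from unions of cliques to general graphs. It also shows that, for fixed $\gamma\in[\frac12,1)$ and large $\Delta=o(n)$, the density of plus-edges needed to force every graph of order $\gamma n$ and maximum degree $\Delta$ is $1-(4\gamma(1-\gamma)+o(1))/\Delta$.
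\end{abstract}

\section{Introduction}

Let $K$ be the complete graph on $[n]$, with every edge labeled $+1$ or $-1$. For a subgraph $G$ of $K$, we write $m(G)$, $m^+(G)$, and $m^-(G)$ for its numbers of edges, plus-edges, and minus-edges, and $G_\pi$ for its image under a permutation $\pi$ of $[n]$. Bessy, Pardey, Picasarri-Arrieta, and Rautenbach \cite{bppr} asked how large $m^+(G_\pi)$ can be made. They showed that, if the plus-edges have fixed density $d\in(0,1)$, $G$ has maximum degree at most $\Delta$, and $n$ is large, then some copy of $G$ has a proportion $d+\Omega(1/\Delta)$ of plus-edges. Christoph, Gishboliner, and Krivelevich \cite{cgk} studied the two-sided version.

As noted in \cite{bppr}, this question relaxes the classical problem of forcing a given graph as a subgraph. Here we return to that problem for guest graphs of linear order and ask when $m^+(G_\pi)=m(G)$ is possible. If $H$ is the spanning subgraph formed by the minus-edges, this means that $G$ and $H$ {\it pack}: they have edge-disjoint copies on a common set of $n$ vertices.

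Sauer and Spencer \cite{sasp} proved that $G$ and $H$ pack if $2\Delta(G)\Delta(H)<n$. Bollob\'as and Eldridge \cite{boel} and Catlin \cite{cat} conjectured that $(\Delta(G)+1)(\Delta(H)+1)\le n+1$ suffices. For large degrees, Kaul, Kostochka, and Yu \cite{kky} obtained this with $0.6n+1$ on the right. Recently, Kim and Liu obtained $(1-\eps)n$ for large $n$ (see the account in \cite{frac}). They, and also Lin and Yang \cite{liya}, proved the conjecture for large $n$ when one maximum degree is bounded. For irregular graphs, maximum degrees can be a poor measure. For instance, Bollob\'as, Kostochka, and Nakprasit \cite{bkn} showed that a $k$-degenerate graph $G$ packs with $H$ if $n>40\max\{\Delta(G)\ln\Delta(H),k\Delta(H)\}$.

Our first result replaces both maximum degrees by spectral radii, without any loss in the constant. Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A_G$.

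\begin{theorem}\label{thm1}
For every $\eps>0$, there is a $\delta>0$ with the following property. If $G$ and $H$ are graphs of order $n$ and maximum degree at most $\delta n$, and
$$\lambda(G)\lambda(H)\le(1-\eps)n,$$
then $G$ and $H$ pack.
\end{theorem}

The constant $1$ is optimal: a $K_r$-factor does not pack with a clique of order $\frac nr+1$ plus isolated vertices, and here $\lambda(G)\lambda(H)=(1-\frac1r)n$. A spanning star and a perfect matching show that some bound on the degrees is needed.

Recall that $\sqrt{\Delta(G)}\le\lambda(G)\le\frac12\max_{uv\in E(G)}(d(u)+d(v))\le\Delta(G)$. So Theorem \ref{thm1} contains the large-degree case of the theorem of Kim and Liu, which we do not use, and its Ore-type strengthening in both graphs (see \cite{kiky} for such conditions). It also applies to pairs for which $\Delta(G)\Delta(H)$ has order $n^2$.

We prove a weighted statement. A vector $\alpha$ of positive weights on $V(G)$ is {\it $C$-admissible} if $\max\alpha\le C\min\alpha$ and the matrix ${\rm diag}(\alpha)A_G$ has spectral radius at most $1$. Let $\alpha(S)=\sum_{u\in S}\alpha_u$.

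\begin{theorem}\label{thm2}
For every $\eps>0$ and $C\ge1$, there is a $\delta>0$ with the following property. Let $G$ and $H$ be graphs of order $n$ and maximum degree at most $\delta n$, with $C$-admissible weights $\alpha$ and $\beta$, respectively. If
\begin{equation}\label{cut}
|S|+|T|-n\le(1-\eps)\,\alpha(S)\beta(T)\quad\mbox{for all $S\subseteq V(G)$ and $T\subseteq V(H)$,}
\end{equation}
then $G$ and $H$ pack.
\end{theorem}

Since $|S|+|T|-n\le|S||T|/n$, the constant weights $1/\lambda(G)$ and $1/\lambda(H)$ give Theorem \ref{thm1}. Another choice gives a condition on the two degree sequences.

\begin{corollary}\label{cor}
For $\eps\in(0,1)$, let $w_G(S)=\sum_{u\in S}1/\max\{d_G(u)+1,\eps\Delta(G)\}$. There is a $\delta>0$ such that two graphs $G$ and $H$ of order $n$ and maximum degree at most $\delta n$ pack if
$$|S|+|T|-n\le(1-\eps)\,w_G(S)w_H(T)\quad\mbox{for all $S\subseteq V(G)$ and $T\subseteq V(H)$.}$$
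\end{corollary}
\begin{proof}
All row sums of ${\rm diag}(w_G)A_G$ are at most $1$. Hence $w_G$ is $(2/\eps)$-admissible, and so is $w_H$.
\end{proof}

Suppose that $G$ and $H$ are disjoint unions of cliques, of orders at least $\eps\Delta(G)$ and $\eps\Delta(H)$. Then the same inequalities without the factor $1-\eps$ are {\it necessary} for a packing. Indeed, a packing maps at most one vertex of each component of $G$ into each component of $H$. This gives the inequalities for unions of components, and both sides are affine in the proportion taken from any one component. This is the condition of Gale \cite{gale} and Ryser \cite{ryser}. So Corollary \ref{cor} is asymptotically sharp for every such pair of degree sequences.

Our last result assumes only a bound on the number of minus-edges.

\begin{theorem}\label{thm3}
For every $\gamma\in[\frac12,1)$ and $\eps\in(0,1)$, there is a $\delta>0$ with the following property. Let $G$ have order at most $\gamma n$ and maximum degree at most $\delta n$, and let $\lambda\ge\max\{\lambda(G),1/\delta\}$. If
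$$m^-(K)\le(1-\eps)\,\frac{4\gamma(1-\gamma)}{\lambda}\cdot\frac{n^2}{2},$$
then $K$ contains a copy of $G$ without minus-edges.
\end{theorem}

In particular, one may take for $\lambda$ any large upper bound $\Delta$ on the maximum degree. The constant is optimal for every $\gamma$. To see this, let $r\to\infty$ with $r=o(n)$, let $G$ consist of $k=\lfloor\gamma n/r\rfloor$ disjoint copies of $K_r$, and let $j=\lceil(1-\gamma)r/\gamma\rceil-1$. Let the minus-edges form $j$ disjoint cliques of almost equal orders that cover $n-kr+jk+1$ vertices. Every copy of $G$ has more than $k$ vertices in one of them, and therefore a minus-edge, while $m^-(K)=(2\gamma(1-\gamma)+o(1))n^2/r$. For $\gamma<\frac12$, the bound for $\gamma=\frac12$ remains optimal because of the Tur\'an graph. For the particular guests $kK_2$, $kK_3$, and $kK_4$, the extremal densities were determined in \cite{erga}, \cite{abhp}, and \cite{hou}.

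The idea behind Theorem \ref{thm2} is as follows. The spectral condition provides a positive function $f$ on the vertices of both graphs. We build the packing randomly, and schedule a possible assignment $u\mapsto y$ at an exponentially distributed time of rate $f_uf_y$. Conflicts with this assignment then arise at a rate below $f_uf_y$. This bound does not deteriorate over time, although the number of time scales is unbounded.

Several ingredients are borrowed. The process is related to those of Reed and Sudakov \cite{resu} and Loh and Sudakov \cite{losu}, and it uses martingale weights as in the work of Johansson (see \cite{more}). Postponing dangerous choices is an idea of Beck \cite{beck}, and the final exchange is in the spirit of \cite{sasp}. The weights used for Theorem \ref{thm3} are those of Alon, Kahn, and Seymour \cite{aks}.

\section{Proofs}

We use four standard tools.
\begin{enumerate}[(a)]
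\item (Chernoff) For $0<\eps\le1$, a sum of independent random variables in $[0,h]$ with mean at most $\mu$ exceeds $(1+\eps)\mu+\zeta$ with probability at most $e^{-\eps\zeta/h}$.
\item (McDiarmid) If each of $k$ independent variables affects a function by at most $h$, then the function deviates from its mean by more than $\zeta$ with probability at most $2e^{-2\zeta^2/(kh^2)}$.
\item (Kolmogorov; Freedman \cite{freed}) Suppose a martingale has increments of absolute value at most $h$, and its conditional variances sum to at most $v$. Then it ever moves more than $\zeta$ from its initial value with probability at most $\min\{v/\zeta^2,\,2e^{-\zeta^2/(2v+2h\zeta)}\}$.
\item (Local lemma; see \cite{hss}) Consider finitely many bad events $E$, determined by independent variables, with numbers $\chi_E\in[0,1)$. For any event $E'$, let $\Pi(E')$ be the product of $1-\chi_E$ over the bad events $E\ne E'$ that share a variable with $E'$. If $\mathbb P[E]\le\chi_E\Pi(E)$ for every bad $E$, then with positive probability no bad event occurs. Conditioned on this, every event $E'$ has probability at most $\mathbb P[E']/\Pi(E')$.
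\end{enumerate}
By the max-flow min-cut theorem, (\ref{cut}) is equivalent to the existence of a doubly stochastic matrix $x$ with $x_{uy}\le(1-\eps)\alpha_u\beta_y$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that the theorem fails for some $\eps$ and $C$. Take a sequence of counterexamples along which $\delta:=\max\{\Delta(G),\Delta(H)\}/n$ tends to $0$. All asymptotic notation refers to this sequence. Both graphs have edges, so $n\ge1/\delta\to\infty$. We regard $U=V(G)$ and $Y=V(H)$ as disjoint. The letters $u,v$ denote vertices of $G$, the letters $y,z$ vertices of $H$, and $i,j$ vertices of either graph. Pairs are unordered. A pair $vz$ {\it blocks} a pair $uy$ if $uv\in E(G)$ and $yz\in E(H)$. We need a perfect matching between $U$ and $Y$ in which no pair blocks another.

\medskip\noindent{\bf Normalization.}
Let $a=1/\min\alpha$ and $b=1/\min\beta$, so $\lambda(G)\le a$ and $\lambda(H)\le b$. If $\lambda(G)\lambda(H)>n/4$, then $ab>n/4$ and $a,b\ge1/(4\delta)$. Otherwise, say $\lambda(G)\le\lambda(H)$, and redefine
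$$a=\max\{\lambda(G),1/(2\sqrt\delta)\},\quad b=n/(2a),\quad \alpha\equiv1/a,\quad \beta\equiv1/b,\quad x\equiv1/n.$$
These weights are admissible, $a\le b$, and $x_{uy}=\alpha_u\beta_y/2$.

In either case, we decrease $\eps$, multiply all weights by $1-\eps$, and update $a$ and $b$. From now on we write $\alpha_y$ for $\beta_y$. By symmetry, we may assume that both weighted spectral radii are at most $1-\eps$, and that
\begin{equation}\label{norm}
a\to\infty,\qquad a\le b,\qquad n/4\le ab\le C^2n,\qquad x_{uy}\le(1-20\eps)\alpha_u\alpha_y\le 4C^2/n .
\end{equation}
The upper bound on $ab$ holds because some entry of $x$ is at least $1/n$. Note that $b\ge\sqrt n/2$. Since $\lambda(G)\le a$ and $\lambda(H)\le b$, we have
\begin{equation}\label{deg}
\Delta(G)\le a^2,\qquad \sum_{u\in U}d(u)^2\le a^2n,\qquad \sum_{y\in Y}d(y)^2\le b^2n .
\end{equation}

Define $f$ on $U$ as $\sum_{k\ge0}(A_G\,{\rm diag}(\alpha))^k{\bf 1}$, and likewise on $Y$. Then
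\begin{equation}\label{f}
f_j=1+\sum_{i\in N(j)}\alpha_if_i,\qquad d(u)\le af_u,\qquad d(y)\le bf_y .
\end{equation}
Conjugation by ${\rm diag}(\alpha)^{1/2}$ makes $A_G\,{\rm diag}(\alpha)$ symmetric, so its $k$-th power has norm at most $\sqrt C(1-\eps)^k$. Hence $\sum f_j^2\le Cn/\eps^2$ on each side.

Let $L=\ln(1/\eps)$. Choose constants
$$\eps,\ 1/C\ \gg\ 1/r\ \gg\ \theta\ \gg\ 1/R\ \gg\ \eta\ \gg\ \xi\ \gg\ \tau\ >0,$$
each sufficiently small in terms of the preceding ones. The constants in $O$, $\Omega$, and $\Theta$ may depend on all of these {\it except} $\tau$. Those in $O_r$ depend only on $\eps$, $C$, and $r$. Call $j$ {\it light} if $f_j\le r$, and let $Z=\{z\in Y:f_z>R\}$. On each side at most $\eps n/(2C)$ vertices are not light, and $|Z|\le\theta^2n$.

We twice use the following consequence of (d), with $\chi_E=2a^{-10}$, and of (\ref{deg}).
\begin{itemize}
\item[($*$)] Let independent variables be indexed by vertices of $G$. For every $u\in U$, let $E_u$ be an event of probability at most $a^{-10}$ determined by the variables in $N(u)$. Then we may condition on no $E_u$ occurring. This increases probabilities by a factor of at most $e^{o(n)}$, and by a factor of at most $2$ for events determined by one neighborhood.
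\end{itemize}

\noindent{\bf Reserved sets.}
Independently put each light vertex of $G$ into $V_1$ with probability $\theta$, into $V_2$ with probability $\sqrt\eta$, and into neither set otherwise. Let $V=V_1\cup V_2$. By (a), (b), and ($*$), some outcome satisfies $\theta n/2\le|V_1|\le|V|\le2\theta n$, $|V_2|\ge\sqrt\eta\, n/2$, $\alpha(V_1)\ge(1-\eps)\theta\alpha(U)$, and, for every $u\in U$,
\begin{equation}\label{res}
F_u:=\frac1\theta\sum_{v\in N(u)\cap V_1}\alpha_vf_v\le(1+\eps)f_u,\qquad |N(u)\cap V_2|\le2\sqrt\eta\,af_u .
\end{equation}
Indeed, (\ref{res}) fails for a given $u$ with probability $e^{-\Omega(a)}$, and the other conditions fail with probability $e^{-\Omega(n)}$. It follows that $|N(u)\cap V|\le4\theta af_u$.

Let $Q$ be a set of $|V|-|Z|-\lfloor\eta n\rfloor\ge\theta n/3$ light vertices of $H$ such that $|N(y)\cap Q|\le5\theta rb$ for every light $y$. As $b\ge\sqrt n/2$, a uniformly random choice works.

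Let $U_1=U\setminus V$ and $Y_1=Y\setminus(Z\cup Q)$. Then $|Y_1|=|U_1|+\lfloor\eta n\rfloor$, so $|U_1|=(1-\eta')|Y_1|$ with $\eta\le\eta'\le2\eta$. The vertices of $U_1\cup Z$ are called {\it owners}. The {\it targets} of an owner in $U_1$ are the vertices of $Y_1$, and the targets of an owner in $Z$ are the vertices of $V_1$.

We redefine $x$ on the owner--target pairs. In the restriction of $(1-\sqrt\theta)x$ to $U_1\times Y_1$, the row sums fall short of $1$, and the column sums fall short of $1-\eta'$, by amounts in $[\sqrt\theta/2,2\sqrt\theta]$. The two total deficits are equal. Add to each entry the product of its row deficit and its column deficit, divided by the total deficit. This adds at most $16\sqrt\theta/n$ to an entry, and it makes all row sums $1$ and all column sums $1-\eta'$. For $z\in Z$ and $v\in V_1$, let $x_{zv}=\alpha_v/\alpha(V_1)$. The original column of $z$ shows that $(1-20\eps)\alpha_z\alpha(U)\ge1$. Thus $\sum_jx_{ij}=1$ for every owner $i$, and
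\begin{equation}\label{x}
x_{ij}\le(1-19\eps)\alpha_i\alpha_j\ \mbox{ if $i\in U_1$,}\qquad x_{ij}\le(1-19\eps)\alpha_i\alpha_j/\theta\ \mbox{ if $i\in Z$.}
\end{equation}

\noindent{\bf Times.}
For a target $j$, the function $g_j(s)=f_je^{-f_js}/(1-e^{-f_jL})$ is a probability density on $(0,L]$. Independently for every owner $i$, choose $s_i$ with density $\sum_jx_{ij}g_j$, and let
$$t_i=s_i/f_i,\qquad \rho_i=\sum_jx_{ij}g_j(s_i),\qquad \omega_{ij}=x_{ij}g_j(s_i)/\rho_i .$$
Targets satisfy $1\le f_j\le R$, so $\rho_i=\Theta(1)$ and $\omega_{ij}=O(1/n)$. For $i\in Z$, we have $\omega_{ij}=O_r(1/(\theta n))$. Also $\sum_j\omega_{ij}=1$ and $\mathbb E[\omega_{ij}]=x_{ij}$.

For any vertex $j$ and any interval $J$, let
$$\Lambda_j(J)=\sum_{\mbox{\scriptsize owners }i\in N(j),\ t_i\in J}\alpha_i/\rho_i,\qquad \varphi_j=\sum_{\mbox{\scriptsize owners }i\in N(j)}\alpha_if_i\le f_j,$$
and write $\Lambda_j(t)$ for $\Lambda_j([0,t])$. Since $\rho_i$ is the density of $s_i$ evaluated at $s_i$, we have $\mathbb E[\Lambda_j(J)]\le|J|\varphi_j$. Let $a_j=a$ for $j\in U$ and $a_j=b$ for $j\in Y$. The terms of $\Lambda_j$ are $\Theta(1/a_j)$. Call $j$ {\it good} if $\Lambda_j(t)\le(1+2\eps)t\varphi_j+\delta^{-1/2}/a_j$ for all $t\ge0$.

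\begin{claim}\label{c1}
The times can be chosen such that the following hold.
\begin{enumerate}[(i)]
\item $\Lambda_u(J)\le(1+2\eps)|J|f_u+a^{-1/2}$ for all $u\in U$ and all intervals $J\subseteq[0,2Lr/f_u]$.
\item $\Lambda_y(t)\le(1+2\eps)t\varphi_y+(\ln n)^2/b$ for all $y\in Y$ and $t\ge0$.
\item All but $o(n)$ vertices are good.
\item $\sum_{u\in U_1}\omega_{uy}$ is within $\xi$ of $1-\eta'$ for all $y\in Y_1$.
\end{enumerate}
\end{claim}
\begin{proof}
Apply (a) to the $O(a^2)$ relevant intervals whose endpoints are multiples of $1/(af_u)$. Rounding $J$ outwards costs $O(1/a)$, so (i) fails for a given $u$ with probability $e^{-\Omega(\sqrt a)}$. We use ($*$) to condition on (i). This does not affect the times of $Z$.

Before conditioning, if $\varphi_j>0$ and $t=\ell/(a_j\varphi_j)$ with $\ell\in\mathbb N$, then (a) gives $\mathbb P[\Lambda_j(t)>(1+2\eps)t\varphi_j+\zeta/a_j]\le e^{-\Omega(\ell+\zeta)}$. Summing over $\ell$ and rounding, we see that this inequality holds for some real $t$ with probability $O(e^{-\Omega(\zeta)})$. Taking $\zeta=(\ln n)^2$ gives (ii). Taking $\zeta=\delta^{-1/2}$ gives (iii), by ($*$) and Markov's inequality. By (b) and ($*$), (iv) fails with probability $e^{-\Omega(n)}$.
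\end{proof}

Fix such times. An owner $u\in U_1$ is a {\it giant} if $d(u)>n/(\ln n)^3$. By (\ref{norm}) and (\ref{deg}), there are $O((\ln n)^6)$ giants. The vertices of $V$ have degree at most $ra=O(\sqrt n)$. The giants and the vertices of $Z$ are the {\it large} owners. Reset $\omega_{ij}$ to $0$ whenever $i$ is large and $j$ is not good. This changes every sum $\sum_j\omega_{ij}$, and every sum in (iv), by $o(1)$.

\medskip\noindent{\bf The process.}
We {\it place} every owner, that is, we match it to one of its targets. An owner--target pair $ij$ with $\omega_{ij}>0$ is {\it tracked} until just before the step that places $i$. The pairs between $V$ and $Y_1\cup Q$ are tracked throughout. Each of these pairs $e$ has a weight $W_e$, and each $y\in Y_1$ has a weight $X_y$. Initially all weights are $1$. For $v\in V_1$, we always have $X_v=1$.

When $i$ is placed, its target is drawn from a distribution $p_i$ defined below. Let $q_i(e)$ be the probability that the resulting pair blocks $e$. We update the weights as follows.
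\begin{itemize}
\item For a tracked pair $e$, multiply $W_e$ by $0$ if the new pair blocks $e$, and by $1/(1-q_i(e))$ otherwise.
\item If $i\in U_1$, multiply $X_y$ by $0$ if $y$ is the chosen target, and by $1/(1-p_i(y))$ otherwise.
\end{itemize}
A pair that is no longer tracked keeps its last weight. We monitor the following {\it sums}, each located at the vertex in its index:
\begin{align*}
&S_i=\sum_j\omega_{ij}W_{ij}X_j\quad\mbox{for every owner $i$ that is not yet placed,}\\
&S_y=\sum_{u\in U_1}\omega_{uy}W_{uy}\quad\mbox{and}\quad S'_y=\frac1{|V_2|}\sum_{u\in V_2}W_{uy}\quad\mbox{for $y\in Y_1$,}\\
&S_u=\frac1{|Q|}\sum_{y\in Q}W_{uy}\quad\mbox{for $u\in V$,}\qquad S_y=\frac1{|V|}\sum_{u\in V}W_{uy}\quad\mbox{for $y\in Q$.}
\end{align*}
All their coefficients are $O(1/n)$.

A {\it single step} places one owner. It is {\it rough} for a sum at $j$ if the owner is large and does not belong to the same graph as $j$. Otherwise, it is {\it smooth} for this sum. There are two permanent markings.
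\begin{itemize}
\item Once the net change of a sum at $j$ in its rough steps exceeds $\xi$ in absolute value, all neighbors of $j$ become {\it closed}.
\item Once the net change of a sum at $u\in U$ in its smooth steps exceeds $\xi$ in absolute value, $u$ becomes {\it dangerous}.
\end{itemize}
The distribution $p_i$ is supported on the targets $j$ of $i$ that are unused and, if $i$ is large, not closed. On these targets, $p_i(j)=\omega_{ij}W_{ij}X_j/N_i$, where $N_i$ is the normalizing constant.

Divide $(0,L]$ into the {\it slots} $\big((1+\tau)^{-\ell-1}L,(1+\tau)^{-\ell}L\big]$, $\ell\ge0$. We process the slots that contain some $t_i$ in increasing order of time. Within a slot, we consider its owners one by one. Each is placed in a single step, unless it lies in $U_1$ and has a dangerous neighbor, in which case it is {\it postponed}. At the end of the slot, its postponed owners are placed in one {\it joint step}. Their distributions are all computed before this step, their targets are selected according to Claim \ref{c3} below, and the weights are multiplied by all the corresponding factors.

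We {\it abort} as soon as one of the following conditions fails after a step.
\begin{itemize}
\item[(I1)] Every sum is within $4\xi$ of its initial value.
\item[(I2)] $\Gamma_y:=\sum_{z\in N(y)\cap Y_1}\alpha_zf_zX_z\le(1+\eps)f_y-\varphi_y$ for every $y\in Y$.
\item[(I3)] At most $n/a^{10}$ vertices are dangerous, and at most $\sqrt\delta\,n$ are closed.
\end{itemize}
Initially, $\Gamma_y\le f_y-\varphi_y$ by (\ref{f}). By (I3) and (\ref{deg}), at most $n/a^8$ owners are ever postponed, and they have at most $n/a^6$ neighbors in total.

Let $t$ denote the right endpoint of the current slot. We have $t\le L$, and $t\le(1+\tau)t_i$ for every owner $i$ that is not yet placed. Hence $t\le2Lr/f_u$ for every $u\in V$ and every unplaced $u\in U_1$, and $tf_uf_y=O(1)$ for every tracked pair $uy$.

\begin{claim}\label{c2}
In every step, $|N_i-1|\le5\xi$ if $i\in U_1$, and
\begin{equation}\label{p}
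p_v(z)\le(1-15\eps)\frac{\alpha_v}{\rho_v}\,\alpha_zf_zX_z\ \mbox{ for $v\in U_1$,}\qquad
p_z(v)\le(1-15\eps)\frac{\alpha_z}{\rho_z}\cdot\frac{\alpha_vf_v}{\theta}\ \mbox{ for $z\in Z$.}
\end{equation}
Whatever the outcome of the step, afterwards $X_y\le2/\eta$ for all $y\in Y_1$, and every tracked pair satisfies
\begin{equation}\label{W}
W_{uy}\le\prod_{i\ \rm placed}\frac1{1-q_i(uy)}\le(1+\eps)\,e^{(1-\eps)tf_uf_y}.
\end{equation}
\end{claim}
\begin{proof}
We use induction on the steps. If $i$ is placed in the current step, then (\ref{W}) for the previous step and $t\le(1+\tau)t_i$ give $W_{ij}\le(1+\eps)e^{s_if_j}$. So the terms of $S_i$ are $O(1/n)$, and the closed targets contribute $o(1)$ to $S_i$. If $i\in U_1$, the used targets contribute nothing, and (I1) gives $|N_i-1|\le5\xi$. If $i\in Z$, they contribute at most $|Z|\cdot O_r(1/(\theta n))=O_r(\theta)$. In both cases $N_i\ge1-\eps$. As $1-e^{-f_jL}\ge1-\eps$, we obtain
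$$p_i(j)\le\frac{1+\eps}{(1-\eps)^2}\cdot\frac{x_{ij}f_jX_j}{\rho_i}.$$
With (\ref{x}), this proves (\ref{p}). In particular, $p_i(j)=O(1/n)$ and $q_i(e)=O(\delta)$.

While $y\in Y_1$ remains unused, a single step placing $v\in U_1$ decreases $1/X_y$ by $p_v(y)/X_y\le\omega_{vy}W_{vy}/N_v$, with equality unless $v$ is a giant. A joint step decreases it by at most the sum of these terms. As $W_{vy}$ stays fixed once $v$ is placed, (I1) for $S_y$ gives $1/X_y\ge1-(1-\eta+6\xi)/(1-5\xi)\ge\eta/2$.

Let $uy$ be tracked, and let $\Gamma^*_y$ be the largest value of $\Gamma_y$ before the current step. By (\ref{p}),
\begin{equation}\label{haz}
\sum_{i\ \rm placed}q_i(uy)\le(1-15\eps)\big(\Lambda_u(t)\Gamma_y^*+\Lambda_y(t)F_u\big).
\end{equation}
Besides (I2) and (\ref{res}), we have $\Gamma^*_y=O(d(y)/b)$ and $F_u=O(d(u)/a)$. We claim that
$$\Lambda_u(t)\Gamma^*_y\le(1+2\eps)tf_u\Gamma^*_y+o(1)\quad\mbox{and}\quad \Lambda_y(t)F_u\le(1+2\eps)t\varphi_yF_u+o(1).$$
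If $y\notin Z$, the first inequality follows from Claim \ref{c1}(i), because $\Gamma^*_y\le2R$. If $y\in Z$, then $u$ is good, and the error is $O(\delta^{-1/2}d(y)/(ab))=O(\sqrt\delta)$. If $u$ is not a giant, the second inequality follows from Claim \ref{c1}(ii), with error $O(1/\ln n)$. If $u$ is a giant, then $y$ is good, and the error is again $O(\sqrt\delta)$.

By (I2) and (\ref{res}), $f_u\Gamma_y^*+\varphi_yF_u\le(1+2\eps)f_uf_y$. So (\ref{haz}) is at most $(1-2\eps)tf_uf_y+o(1)$. Since every $q_i(uy)$ is $o(1)$, this proves (\ref{W}).
\end{proof}

Consequently, all weights are $O(1)$, and $\sum_iq_i(e)=O(1)$ over the period in which $e$ is tracked. Similarly, $\sum_vp_v(y)=O(1)$ for $y\in Y_1$.

\begin{claim}\label{c3}
The joint steps can be performed so that their pairs have distinct targets and do not block each other, and so that, in total, they change every sum by at most $\xi$ and increase every $\Gamma_y$ by $o(f_y)$.
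\end{claim}
\begin{proof}
Let $P$ be the set of postponed owners of the current slot. Draw their targets independently from the distributions $p_v$. The slot has length at most $\tau t$. So Claim \ref{c1}(i) gives $|N(u)\cap P|=O(\tau a)$ for every $u\in V$ and every unplaced $u\in U_1$. Each target has degree at most $Rb=O(n/a)$.

For distinct $v,v'\in P$, let $E_{vv'}$ be the event that they receive the same target or that their pairs block each other. Its probability is $O(1/a)$ if $vv'\in E(G)$, and $O(1/n)$ otherwise. For a monitored sum $S_u$ with $u\in U\setminus P$, let $E_u$ be the event that updating only the weights $W$ changes $S_u$ by more than $\tau^{4/3}$. This change has mean $0$ and depends on the $O(\tau a)$ choices in $N(u)\cap P$, each of which affects it by $O(1/a)$. By (b), $\mathbb P[E_u]\le2e^{-\Omega(\tau^{5/3}a)}$.

Let $\chi_{E_{vv'}}=2\mathbb P[E_{vv'}]$ and $\chi_{E_u}=a^{-3}$. The numbers $\chi_E$ of the events involving a given $v\in P$ add up to $O(\tau)+O(|P|/n)+1/a=O(\tau)$. Hence $\Pi(E_{vv'})\ge\frac12$ and $\Pi(E_u)\ge e^{-O(\tau^2a)}$. As $\tau$ is small and $a\to\infty$, (d) applies. We select an outcome that avoids all these events.

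Now fix $u\in U$. At most $O(\tau a)$ neighbors of $u$ belong to slots with $t\le\tau/f_u$, and the $W$-factors of each of them change $S_u$ by $O(1/a)$. There are $O(\tau^{-1}\ln(1/\tau))$ further slots in which $S_u$ is monitored, and each contributes at most $\tau^{4/3}$. Updating the weights $X$ contributes $O(1/n)$ per postponed owner, hence $o(1)$ in total. So the total change is at most $\xi$.

In a sum at $y\in Y$, joint steps alter only the terms $W_{uy}$ in which $u$ has a postponed neighbor. There are $o(n)$ such terms, and each weight has total variation $O(1)$. So the total change is $o(1)$. Finally, each postponed owner increases $\Gamma_y$ by $O(f_y/n)$.
\end{proof}

\begin{claim}\label{c4}
The process is aborted with probability $o(1)$.
\end{claim}
\begin{proof}
Consider a monitored sum or some $\Gamma_y$, and write it as $\sum_ec_eT_e$, where $T_e$ is a weight or a product $W_{uy}X_y$. In a single step, a nonzero $T_e$ is {\it killed}, that is, set to $0$, with some probability $k_e=o(1)$. Otherwise, it is divided by $1-k_e$. For $W_{uy}X_y$, the two ways of being killed exclude each other, so this description holds up to an error of $O(q_i(uy)/n)$. These errors change a sum by $O(1/n)$ in total, and we ignore them.

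The changes in the rough steps, and those in the smooth steps, therefore form martingales. An increment has the form $\mathbb E[\Xi]-\Xi$, where $\Xi$ is the sum of $c_eT_e/(1-k_e)$ over the killed terms. Suppose that every outcome kills terms of total coefficient at most $h$. Then the increments are $O(h)$. As the probabilities $k_e$ of each term add up to $O(1)$, the conditional variances add up to $O(h\sum_ec_e)$. We apply (c) in four situations.

For $\Gamma_y$, we have $h=O(1/b)$ and $\sum_ec_e\le f_y$. So the single steps ever increase it by more than $\eps f_y/2$ with probability $e^{-\Omega(b)}=o(1/n)$.

For the smooth steps of a sum at $y\in Y$, the vertex of $G$ in the new pair is not a giant, so $h=O((\ln n)^{-3})$. Their net change ever exceeds $\xi$ with probability $o(1/n)$.

For the smooth steps of a sum at $u\in U$, the new target lies in $Y_1$, so $h=O(1/a)$. Thus $u$ becomes dangerous with probability $e^{-\Omega(a)}$. By Markov's inequality, more than $n/a^{10}$ vertices become dangerous with probability $o(1)$. After $u$ becomes dangerous, no neighbor of $u$ in $U_1$ is placed in a single step. From then on $h=O(1/n)$, and a further change of $\xi/2$ has probability $e^{-\Omega(n)}$.

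For the rough steps of a sum at $u\in U$, we have $h=O(\delta)$, so the total variance is $O(\delta)$. There is a second bound. Placing $z\in Z$ kills terms only if its target lies in $N(u)$, which has probability $O(d(u)/n)$, and then $\Xi=O(d(z)/n)$. By (\ref{norm}) and (\ref{deg}), the total variance is
$$O\Big(\sum_{z\in Z}\frac{d(u)d(z)^2}{n^3}\Big)=O\Big(\frac{d(u)}{a^2}\Big).$$
To move by more than $\xi$, the martingale must first move by more than $\xi/3$, and afterwards by another $\xi/3$. Using Kolmogorov's inequality once with each variance bound, we see that this has probability $O(\delta d(u)/a^2)$. Hence the expected number of closed vertices in $U$ is $O(\delta\sum_ud(u)^2/a^2)=O(\delta n)$. The same argument, with the giants in place of $Z$ and with $a$ and $b$ exchanged, applies to $Y$. So more than $\sqrt\delta\,n$ vertices become closed with probability $o(1)$.

Once $N(j)$ is closed, rough steps no longer change the sums at $j$. Thus their net change never exceeds $\xi+o(1)$. With probability $1-o(1)$, the net change of every sum in its smooth steps never exceeds $3\xi/2+o(1)$. Together with Claim \ref{c3}, these estimates give (I1), (I2), and (I3).
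\end{proof}

\begin{claim}\label{c5}
With probability $1-o(1)$, the final weights satisfy $\sum_{u\in A,\,y\in B}W_{uy}=|A||B|+o(n^2)$ for all $A\subseteq V$ and $B\subseteq Q$.
\end{claim}
\begin{proof}
For $e\in V\times Q$, let $\tilde W_e$ be the product of the factors that $W_e$ receives in single steps. By (\ref{W}), $\tilde W_e=O(1)$. The matrices $W$ and $\tilde W$ differ in $o(n)$ rows, so it suffices to consider $\tilde W$.

Choose $u,u'\in V$ and $y,y'\in Q$ uniformly, independently of each other and of the process. Let $e_1,\ldots,e_4$ be the pairs $uy$, $uy'$, $u'y$, $u'y'$, and let $I\subseteq[4]$. By inclusion--exclusion, the expected change of $\prod_{k\in I}\tilde W_{e_k}$ in the single step placing $i$ is
$$O\Big(\sum_{k\ne\ell}\big(q_i(e_k)q_i(e_\ell)+q_i(e_k,e_\ell)\big)\Big),$$
where $q_i(e_k,e_\ell)$ is the probability that both pairs are blocked. The pairs blocked by any one pair lie in at most $\delta n$ rows and at most $\delta n$ columns. So, averaged over $u,u',y,y'$, the displayed expression is $O(\delta)$ times the average of $q_i(e_1)$. Summing over the steps gives $\mathbb E\prod_{k\in I}\tilde W_{e_k}=1+O(\delta)$, and hence $\mathbb E\prod_{k=1}^4(\tilde W_{e_k}-1)=O(\delta)$.

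For the matrix $M=(\tilde W_{uy}-1)$, this means $\mathbb E\,{\rm tr}\big((MM^T)^2\big)=O(\delta n^4)$. By Markov's inequality, $M$ has operator norm $o(n)$ with probability $1-o(1)$, which implies the claim.
\end{proof}

\noindent{\bf Completion.}
Fix a run that is not aborted and satisfies Claim \ref{c5}. All owners are matched to distinct targets. Every chosen pair had positive weight, so, with Claim \ref{c3}, no chosen pair blocks another.

Let $Y_0$ be the set of the $\lfloor\eta n\rfloor$ unused vertices of $Y_1$. The giants and the postponed owners contribute $o(1)$ to $S_y$. So the computation of $1/X_y$ in Claim \ref{c2} gives
$$1/X_y\le1-(1-\eta'-6\xi)/(1+5\xi)\le3\eta\quad\mbox{for $y\in Y_0$.}$$
By (I2), it follows that
\begin{equation}\label{left}
|N(y)\cap Y_0|\le6\eta bf_y\quad\mbox{for every $y\in Y$.}
\end{equation}

We greedily match $Y_0$ into $V_2$. For $y\in Y_0$, the bounds $S'_y\ge\frac12$ and (\ref{W}) give at least $\sqrt\eta\,e^{-LrR}n/8$ vertices $u\in V_2$ with $W_{uy}>0$. The earlier greedy pairs use at most $\eta n$ of them. By (\ref{left}), they block $uy$ for at most $6\eta bR\cdot ra$ of them. As $\eta$ is small, a valid choice remains.

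Let $V'$ be the set of vertices of $V$ that are still unused. Then $|V'|=|Q|\ge\theta n/3$ and $|V\setminus V'|\le2\theta^2n$. Let $\mathcal M$ be a largest matching between $V'$ and $Q$ whose pairs have positive weight and are blocked neither by each other nor by the greedy pairs. Let $D$ be the bipartite graph of all pairs in $V'\times Q$ that have positive weight and are blocked neither by $\mathcal M$ nor by the greedy pairs.

At any one vertex of $V'\cup Q$, the matching $\mathcal M$ blocks at most $4\theta ar\cdot5\theta rb$ pairs of $V'\times Q$. By (\ref{res}) and (\ref{left}), the greedy pairs block at most $2\sqrt\eta\,ar\cdot Rb$ pairs at a vertex of $V'$, and at most $6\eta br\cdot ra$ pairs at a vertex of $Q$. All these numbers are $O_r(\theta^2n)=O_r(\theta|Q|)$. On $V\times Q$, (\ref{W}) gives $W\le\kappa:=2e^{Lr^2}$, and $\theta$ is small in terms of $\kappa$. So, by (I1), $D$ has minimum degree at least $|Q|/(3\kappa)$. By Claim \ref{c5}, $D$ has $\Omega(n^2)$ edges between any two sets $A\subseteq V'$ and $B\subseteq Q$ of at least this size.

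Suppose that $\mathcal M$ misses $u\in V'$ and $y\in Q$. By maximality, it covers $N_D(u)$ and $N_D(y)$. Let $A$ and $B$ be the sets of $\mathcal M$-partners of $N_D(u)$ and $N_D(y)$, respectively. For an edge $vz'$ of $D$ with $v\in A$ and $z'\in B$, let $vz$ and $v'z'$ be the pairs of $\mathcal M$ that meet it. For all but $O(\delta n^2)$ such edges, the vertices $u$, $v$, and $v'$ are distinct and pairwise nonadjacent. For one such edge, replace $vz$ and $v'z'$ by $uz$, $vz'$, and $v'y$. The three new pairs lie in $D$ and do not block each other, contradicting the choice of $\mathcal M$. Hence $\mathcal M$ is perfect, so $G$ and $H$ pack. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $H$ be the graph of the minus-edges, let $h\le\gamma n$ be the order of $G$, and let
$$q=(1-\eps/2)\gamma n/\lambda,\qquad \sigma=\eps(1-\gamma)/2,\qquad Y=\{y:d_H(y)\le4q\}.$$
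For $y\in Y$, let $\beta_y=1/\max\{d_H(y),q\}$ and $\nu_y=q\beta_y\le 1$. For $y\notin Y$, let $\nu_y=0$. Since $\frac qs+\frac s{4q}\ge1$ for all $s>0$, every vertex satisfies $\nu_y\ge1-d_H(y)/(4q)$. Hence
$$|Y|\ge\nu(Y)\ge n-\frac{m(H)}{2q}\ge n-\frac{1-\eps}{1-\eps/2}(1-\gamma)n\ge(\gamma+\sigma)n .$$
Let $G'$ arise from $G$ by adding $|Y|-h\ge\sigma n$ isolated vertices, and let $C=8/\sigma$. Let $\alpha_u=1/\lambda$ for $u\in V(G)$, and $\alpha_u=C/\lambda$ for the new vertices. Then $\alpha$ and $\beta$ are $C$-admissible for $G'$ and $H[Y]$. Both graphs have maximum degree at most $4\delta n\le8\delta|Y|$.

For $y\in Y$, let
\begin{align*}
x_{uy}&=\frac{\nu_y}{\nu(Y)}\le\frac{q\beta_y}{\gamma n}=\Big(1-\frac\eps2\Big)\alpha_u\beta_y&&\mbox{if $u\in V(G)$,}\\
x_{uy}&=\frac{1-h\nu_y/\nu(Y)}{|Y|-h}\le\frac1{\sigma n}\le\frac12\alpha_u\beta_y&&\mbox{if $u$ is new.}
\end{align*}
The last inequality uses $\beta_y\ge1/(4q)\ge\lambda/(4n)$. The matrix $x$ is doubly stochastic, so (\ref{cut}) holds for $G'$ and $H[Y]$ with $\eps/2$ in place of $\eps$. For small $\delta$, Theorem \ref{thm2} shows that they pack. This yields a copy of $G$ without minus-edges.
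\end{proof}

\section{Conclusion}

Our bounds are sharp as the degrees tend to infinity, but they do not give exact thresholds for a fixed small maximum degree. It is natural to ask whether, for every fixed $\Delta$ and $\gamma$, disjoint copies of $K_{\Delta+1}$ have asymptotically the largest Tur\'an number among all graphs of order $\gamma n$ and maximum degree $\Delta$. Theorem \ref{thm3} confirms this up to a factor $1+o(1)$ in the number of missing edges as $\Delta\to\infty$.

We do not know whether $\delta$ in Theorem \ref{thm2} can be chosen independently of $C$. It also remains open to determine the best lower bound on $\max_\pi m^+(G_\pi)$ in terms of the two degree sequences when the condition of Corollary \ref{cor} fails. Unions of cliques are again the natural candidates for the extremal pairs.

\end{document}
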